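\documentclass[12pt]{amsart}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\bzero}{{\vec 0}}
\newcommand{\vs}{{\vec s}}
\newcommand{\vepsilon}{{\vec\epsilon}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Decomposing dual functions by sampling]
{A sampling proof of the decomposition theorem for dual functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra showed that, on the cells of a bounded partition of a
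compact abelian group, all translates of a dual function of order $d+1$
are close to functions in the Fourier algebra of order $d$. Their proof
goes through a variant of the Szemer\'edi Regularity Lemma. We give a
short direct proof, based on H\"older's Inequality and on the variance
of an average of independent variables. It also shows that the
approximating functions can be taken in the unit ball of the algebra,
and that $\exp(O(\delta^{-2}))$ cells suffice for an error $\delta$,
whatever the order.
\end{abstract}

\maketitle

\section{Introduction}

The uniformity norms of Gowers~\cite{gowers} are defined by averaging a
function over the vertices of cubes. Leaving one vertex out of the
average produces a \emph{dual function}, and since the work of Green and
Tao~\cite{GT} on progressions in the primes, dual functions have served
as the structured objects in many decompositions. Host and
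Kra~\cite{HK} studied them on an arbitrary compact abelian group and
used them to build algebras $A(d)$, of which $A(2)$ is the usual Fourier
algebra. Their main theorem relates two consecutive orders. Given a dual
function of order $d+1$, the group can be cut into boundedly many cells
of almost equal size, so that on each cell every translate of the
function is close to an element of $A(d)$ of bounded norm. One function,
small in $L^2$, dominates the errors for all the translates.

The proof in~\cite{HK}, which is the only one we know of, has several
stages. A regularity lemma for the measure on the space of cubes is
derived from the work of Lov\'asz and Szegedy~\cite{LS}. The weak
approximation that it provides is extended to unbounded test functions
by truncation. It is then converted into an approximation in $L^2$ by
means of a Banach space of decomposable functions.

We replace all of these stages by one second moment computation
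(Lemma~\ref{lem:sampling}). A dual function can be written as an inner
product with a fixed vector, and this vector is an average over the
group. We approximate the average by a random sample with integer
weights, and sort the points of the group according to their weights.
This proves the full theorem, with explicit constants that do not depend
on $d$ (Theorem~\ref{th:main}). No outside result is needed beyond basic
measure theory.

From~\cite{HK} we keep the splitting of the cube into two faces and the
use of the Cauchy-Schwarz Inequality to make the error independent of
the translation. The other ingredients also have a history.
Approximating an average of vectors by a sample is Maurey's empirical
method~\cite{pisier}. Croot and Sisask~\cite{CS} used translates of a
sample to find almost periods of ordinary convolutions (see
also~\cite{CLS}). Closest to our argument is that of Tao~\cite{T}, who
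writes the translates of the dual function of a bounded function as
averages of fixed functions, with coefficients of lower order, and
approximates such averages by finite ones. Related approximations are
used by Tao and Ziegler~\cite{TZ}. Our integer weights come from
randomized rounding~\cite{RT}. What we add is the observation that if
the sampling is done before the inner product is taken, it yields the
partition and the common error function together, even for unbounded
functions.

\section{Cubic convolution products: definitions and a bound}

\subsection{Notation}
We follow the notation of~\cite{HK}. Let $Z$ be a compact abelian group
with Haar probability measure $\mu$. This measure is uniform if $Z$ is
finite and nonatomic otherwise. Averages with respect to $\mu$ and its
powers are written $\E_{x\in Z}$ and $\E_{\vs\in Z^d}$, and
$\norm\cdot_p$ is the norm of $L^p(\mu)$. Functions are real valued,
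everywhere defined, and measurable. (If $Z$ is not metrizable, we use
Baire representatives, so that Fubini's Theorem applies.) The translate
$x\mapsto f(x+t)$ of $f$ is denoted by $f_t$.

For $d\geq1$, let $\wt V_d=\{0,1\}^d\setminus\{\bzero\}$. For
$\vepsilon\in\{0,1\}^d$ and $\vs\in Z^d$, put
$\vepsilon\cdot\vs=\epsilon_1s_1+\dots+\epsilon_ds_d$. Appending a digit
to $\vepsilon$ gives the elements $\vepsilon0$ and $\vepsilon1$ of
$\{0,1\}^{d+1}$.

We write $\CH$ for the Hilbert space $L^2(Z^d)$, with inner product
$\langle\cdot\,;\cdot\rangle$ and norm $\norm\cdot_\CH$. If $H$ is a
function on $Z\times Z^d$, then $H(y)$ stands for the function
$\vs\mapsto H(y,\vs)$.

\subsection{The products and the algebras}

\begin{definition}[Host and Kra~\cite{HK}]
The \emph{cubic convolution product} of functions
$g_\vepsilon\in L^{2^{d-1}}(\mu)$, $\vepsilon\in\wt V_d$, is
$$
\CD_d(g_\vepsilon\colon\vepsilon\in\wt V_d)(x)
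=\E_{\vs\in Z^d}\prod_{\vepsilon\in\wt V_d}
g_\vepsilon(x+\vepsilon\cdot\vs).
$$
When all the $g_\vepsilon$ are equal to $g$, this is the \emph{dual
function} $\CD_dg$. The space $A(d)$ consists of the sums
$\sum_{j\geq1}\CD_d(g_{j,\vepsilon}\colon\vepsilon\in\wt V_d)$ for which
$$
\sum_{j\geq1}\prod_{\vepsilon\in\wt V_d}
\norm{g_{j,\vepsilon}}_{2^{d-1}}<+\infty,
$$
and $\norm\cdot_{A(d)}$ is the infimum of this quantity over all
representations.
\end{definition}

\subsection{An elementary bound}
The integrals and series above converge at every point because of the
following estimate. It is Lemma~2.3 of~\cite{HK}, and we include a proof.

\begin{lemma}
\label{lem:holder}
Let $d\geq1$ and $g_\vepsilon\in L^{2^{d-1}}(\mu)$ for
$\vepsilon\in\wt V_d$. For every $x\in Z$,
$$
\E_{\vs\in Z^d}\prod_{\vepsilon\in\wt V_d}
|g_\vepsilon(x+\vepsilon\cdot\vs)|
\leq\prod_{\vepsilon\in\wt V_d}\norm{g_\vepsilon}_{2^{d-1}}.
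$$
Consequently, $|g(x)|\leq\norm g_{A(d)}$ for all $g\in A(d)$ and
$x\in Z$.
\end{lemma}

\begin{proof}
Exactly $2^{d-1}$ of the factors involve $s_d$. By H\"older's
Inequality, the average of their product over $s_d$ is at most the
product of their norms. In each of the other $2^{d-1}-1$ factors, the
point $x+\vepsilon\cdot\vs$ has distribution $\mu$, since
$\vepsilon\neq\bzero$. H\"older's Inequality, applied to these factors
and the constant $1$, finishes the proof.
\end{proof}

\section{Finite approximation of the translates}

\subsection{The decomposition theorem}

\begin{definition}
A partition $(X_1,\dots,X_m)$ of $Z$ is \emph{almost uniform} if $Z$ is
infinite and every cell has measure $1/m$, or if $Z$ is finite and every
cell has $\lfloor|Z|/m\rfloor$ or $\lceil|Z|/m\rceil$ elements.
\end{definition}

\begin{theorem}
\label{th:main}
Let $d\geq1$ and $\delta>0$, and set $k=\lceil7/\delta^2\rceil$ and
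$M=k6^k$. Suppose that
$$
\phi=\CD_{d+1}(f_\vepsilon\colon\vepsilon\in\wt V_{d+1}),
\quad\text{where }\norm{f_\vepsilon}_{2^d}\leq1
\text{ for every }\vepsilon\in\wt V_{d+1}.
$$
Then there are an almost uniform partition $(X_1,\dots,X_m)$ of $Z$ with
$m\leq M$, a function $\rho\geq0$ on $Z$, and functions
$\phi_i^{(t)}\in A(d)$, for $1\leq i\leq m$ and $t\in Z$, such that:
\begin{enumerate}
\item[(i)] $\norm\rho_2\leq\delta$;
\item[(ii)] $\norm{\phi_i^{(t)}}_\infty\leq1$ and
$\norm{\phi_i^{(t)}}_{A(d)}\leq1$ for all $i$ and $t$;
\item[(iii)] for all $x,t\in Z$,
$$
\Bigl|\phi(x+t)-\sum_{i=1}^m1_{X_i}(x)\phi_i^{(t)}(x)\Bigr|\leq\rho(x).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem~5.2 of~\cite{HK}, with better constants. There, $M$ is
supplied by the regularity lemma and the $A(d)$ norms are bounded by
$C=M^{2^d-1}$ instead of $1$. We also recover the supplement in
Remark~5.3 of~\cite{HK}: each $\phi_i^{(t)}$ is a sum of $k$ cubic
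convolution products of functions in the unit ball of
$L^{2^{d-1}}(\mu)$.
\end{remark}

The proof uses two lemmas. The first produces a partition, and the
second evens out the sizes of its cells.

\subsection{A sampling lemma}
For an integer $k\geq1$, our set of weights is
$$
B=\{b\in\Z^k\colon|b_1|+\dots+|b_k|\leq k\}.
$$
Since $\sum_{n\in\Z}2^{-|n|}=3$, we have
$|B|\leq\sum_{b\in\Z^k}2^{k-|b_1|-\dots-|b_k|}=6^k$.

Recall that independent, identically distributed, square integrable
random variables $W_1,\dots,W_k$ satisfy
\begin{equation}
\label{eq:variance}
\E\,\Bigl|\frac1k\sum_{j=1}^kW_j-\E W_1\Bigr|^2\leq\frac1k\,\E|W_1|^2.
\end{equation}
Applying this for almost every $\vs\in Z^d$ and integrating gives the
same bound for random functions in $\CH$, with $\norm\cdot_\CH$ in place
of $|\cdot|$.

\begin{lemma}
\label{lem:sampling}
Let $f$ be a function on $Z$ with $\norm f_2\leq1$, and let $H$ be a
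function on $Z\times Z^d$ with $\norm{H(y)}_\CH\leq1$ for every
$y\in Z$. Set $v=\E_{y\in Z}f(y)H(y)\in\CH$. Then there are
$u_1,\dots,u_k\in Z$ and a measurable map $b\colon Z\to B$ such that the
function
$$
r(x)=\Norm{v-\frac1k\sum_{j=1}^kb_j(x)H(x+u_j)}_\CH
$$
satisfies $\norm r_2^2\leq5/k$.
\end{lemma}

\begin{proof}
Define a function on $Z^k$ by
$$
R(y_1,\dots,y_k)=\min_{b\in B}
\Norm{v-\frac1k\sum_{j=1}^kb_jH(y_j)}_\CH.
$$
Choose $y_1,\dots,y_k\in Z$ and $\theta_1,\dots,\theta_k\in[0,1)$
uniformly and independently, and put
$a_j=\lfloor f(y_j)+\theta_j\rfloor$. Given $y_j$, the variable $a_j$
has mean $f(y_j)$ and takes its values in a pair of consecutive
integers, so it does not change sign and its variance is at most $1/4$.
Therefore
$$
\E\,a_jH(y_j)=v,\qquad\E|a_j|=\norm f_1\leq1,\qquad\E\,a_j^2\leq5/4.
$$
Move the entries of $(a_1,\dots,a_k)$ towards $0$, one unit at a time,
until the vector lies in $B$. This takes $\max(0,\sum_j|a_j|-k)$ steps,
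and each step changes $\frac1k\sum_ja_jH(y_j)$ by at most $1/k$ in norm.
Hence
$$
R(y_1,\dots,y_k)\leq\Norm{\frac1k\sum_{j=1}^ka_jH(y_j)-v}_\CH
+\Bigl|\frac1k\sum_{j=1}^k|a_j|-\norm f_1\Bigr|.
$$
By~\eqref{eq:variance}, both terms on the right have mean square at most
$5/(4k)$, and so $\E R^2\leq5/k$. As $\mu$ is invariant under
translation,
$$
\E_{u_1,\dots,u_k\in Z}\,\E_{x\in Z}\,R(x+u_1,\dots,x+u_k)^2\leq5/k.
$$
Fix $u_1,\dots,u_k$ for which the inner average is at most $5/k$. Let
$b(x)$ be the first element of $B$, in some fixed order, that attains
the minimum defining $R(x+u_1,\dots,x+u_k)$.
\end{proof}

\subsection{Almost uniform partitions}
The next step is standard, and a version of it appears in the appendix
of~\cite{HK}.

\begin{lemma}
\label{lem:partition}
Let $b$ be a measurable map on $Z$ taking at most $L$ values, and let
$m\geq2$. There is an almost uniform partition $(X_1,\dots,X_m)$ such
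that the union of the cells on which $b$ is not constant has measure at
most $2L/m$.
\end{lemma}

\begin{proof}
Fill $X_1,X_2,\dots,X_m$ in turn to their prescribed sizes, using up
each level set of $b$ before starting on the next. For infinite $Z$,
this is possible because $\mu$ is nonatomic. We change level sets fewer
than $L$ times, and so $b$ is nonconstant on fewer than $L$ cells. If
$Z$ is infinite, such a cell has measure $1/m$. If $Z$ is finite, such a
cell has at least two points, which forces $|Z|>m$, and its measure is
at most $1/m+1/|Z|\leq2/m$.
\end{proof}

If $|Z|<m$, some cells are empty. They may be discarded, leaving the
partition into points.

\subsection{Proof of Theorem~\ref{th:main}}
Let $\phi$, $f_\vepsilon$, $k$ and $M$ be as in the statement. By
Lemma~\ref{lem:holder}, the integral defining $\phi$ converges
absolutely at every point and $|\phi|\leq1$.

\subsection*{a) Two inner products}
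Put $f=f_{\bzero1}$ and, for $y\in Z$ and $\vs\in Z^d$,
$$
G(y,\vs)=\prod_{\vepsilon\in\wt V_d}f_{\vepsilon0}(y+\vepsilon\cdot\vs),
\qquad
H(y,\vs)=\prod_{\vepsilon\in\wt V_d}f_{\vepsilon1}(y+\vepsilon\cdot\vs).
$$
Then $\norm f_2\leq\norm f_{2^d}\leq1$. Lemma~\ref{lem:holder}, applied
to the functions $f_{\vepsilon0}^2$ and to the functions
$f_{\vepsilon1}^2$, gives $\norm{G(y)}_\CH\leq1$ and
$\norm{H(y)}_\CH\leq1$ for every $y$.

Let $v=\E_{y\in Z}f(y)H(y)$. Substituting $y=x+s_{d+1}$ in the
definition of $\phi(x)$, we obtain
\begin{equation}
\label{eq:phi}
\phi(x)=\langle G(x);v\rangle\quad\text{for every }x\in Z.
\end{equation}
For $t,u\in Z$, define
\begin{equation}
\label{eq:psi}
\psi_{t,u}(x)=\langle G(x+t);H(x+u)\rangle.
\end{equation}
This is the cubic convolution product of the functions
$(f_{\vepsilon0})_t\,(f_{\vepsilon1})_u$, $\vepsilon\in\wt V_d$. By the
Cauchy-Schwarz Inequality, these functions lie in the unit ball of
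$L^{2^{d-1}}(\mu)$, and so $\norm{\psi_{t,u}}_{A(d)}\leq1$.

\subsection*{b) The partition and the approximating functions}
Let $u_1,\dots,u_k$, $b$ and $r$ be given by Lemma~\ref{lem:sampling}.
Apply Lemma~\ref{lem:partition} to $b$, with $L=6^k$ and $m=M=k6^k$.
Call a cell \emph{good} if $b$ takes exactly one value on it. The other
cells have total measure at most $2/k$.

If $X_i$ is good and $b=(b_1,\dots,b_k)$ on $X_i$, set
$$
\phi_i^{(t)}=\frac1k\sum_{j=1}^kb_j\,\psi_{t,u_j}\ \text{ on }Z,
\qquad\rho=r\ \text{ on }X_i.
$$
Otherwise, set $\phi_i^{(t)}=0$ on $Z$ and $\rho=1$ on $X_i$. Since
$\sum_j|b_j|\leq k$, we always have $\norm{\phi_i^{(t)}}_{A(d)}\leq1$.
Together with Lemma~\ref{lem:holder}, this gives~(ii).

\subsection*{c) The error}
We have $\norm\rho_2^2\leq5/k+2/k\leq\delta^2$, which is~(i). Outside
the good cells, (iii) holds because $|\phi|\leq1$. If $x$ lies in a good
cell $X_i$, then by~\eqref{eq:phi} and~\eqref{eq:psi}, for every
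$t\in Z$,
\begin{align*}
\bigl|\phi(x+t)-\phi_i^{(t)}(x)\bigr|
&=\Bigl|\Bigl\langle G(x+t)\,;\,
v-\frac1k\sum_{j=1}^kb_j(x)H(x+u_j)\Bigr\rangle\Bigr|\\
&\leq\norm{G(x+t)}_\CH\,r(x)\leq\rho(x).
\end{align*}
Thus~(iii) holds everywhere, and the theorem is proved.
\qed

\section{Further directions}

For $d=1$, the number of cells in Theorem~\ref{th:main} cannot be
reduced beyond the constant in the exponent (see
Appendix~\ref{app:lower}). Thus $\exp(O(\delta^{-2}))$ is the best
possible form for a bound that is independent of $d$. The example relies
on the fact that $A(1)$ contains only constants, and it does not settle
the higher orders.

\begin{question}
For fixed $d\geq2$, does Theorem~\ref{th:main} still require a number of
cells that is exponential in $\delta^{-2}$? Can cells be saved by
letting the $A(d)$ norms grow as $\delta\to0$?
\end{question}

\appendix
\section{A lower bound for the number of cells}
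\label{app:lower}

This example plays no part in the proof of Theorem~\ref{th:main}.

\begin{proposition}
Let $d=1$, $0<\delta\leq1/8$, $n=\lfloor(8\delta)^{-2}\rfloor$ and
$Z=(\Z/2\Z)^n$. There is a function $\phi$ as in Theorem~\ref{th:main}
for which \textup{(i)} and \textup{(iii)}, with $\phi_i^{(t)}\in A(1)$,
can hold only if $m\geq\frac34e^{n/8}$.
\end{proposition}

\begin{proof}
Take $f(x)=n^{-1/2}\sum_{j=1}^n(-1)^{x_j}$. By orthogonality of
characters, $\norm f_2=1$ and
$$
\phi(x):=\CD_2f(x)=n^{-3/2}\sum_{j=1}^n(-1)^{x_j}.
$$
By~(i), the set $Y=\{\rho\leq2\delta\}$ has measure at least $3/4$.
Suppose that $x,x'\in Y\cap X_i$ differ in $h$ coordinates. The
functions $\phi_i^{(t)}$ are constant, and so~(iii) with $t=x$ gives
$$
2hn^{-3/2}=\phi(x+x)-\phi(x'+x)\leq\rho(x)+\rho(x')\leq4\delta.
$$
Hence $h\leq n/4$, and $Y\cap X_i$ lies in a Hamming ball of radius
$n/4$. By Hoeffding's Inequality~\cite{hoeffding}, the probability of at
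most $n/2-\lambda$ heads in $n$ fair tosses is at most
$e^{-2\lambda^2/n}$ for $\lambda\geq0$. Such a ball therefore has
measure at most $e^{-n/8}$, and $3/4\leq me^{-n/8}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLS}
E.~Croot, I.~{\L}aba and O.~Sisask.
Arithmetic progressions in sumsets and $L^p$-almost-periodicity.
\emph{Combin. Probab. Comput.} \textbf{22} (2013), 351--365.

\bibitem{CS}
E.~Croot and O.~Sisask.
A probabilistic technique for finding almost-periods of convolutions.
\emph{Geom. Funct. Anal.} \textbf{20} (2010), 1367--1396.

\bibitem{gowers}
W.~T.~Gowers.
A new proof of Szemer\'edi's theorem.
\emph{Geom. Funct. Anal.} \textbf{11} (2001), 465--588.

\bibitem{GT}
B.~Green and T.~Tao.
The primes contain arbitrarily long arithmetic progressions.
\emph{Ann. of Math.} \textbf{167} (2008), 481--547.

\bibitem{hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
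\emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{HK}
B.~Host and B.~Kra.
A point of view on Gowers uniformity norms.
\emph{New York J. Math.} \textbf{18} (2012), 213--248.
Definitions and numbering are quoted from arXiv:1010.0414.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy.
Szemer\'edi's Lemma for the analyst.
\emph{Geom. Funct. Anal.} \textbf{17} (2007), 252--270.

\bibitem{pisier}
G.~Pisier.
Remarques sur un r\'esultat non publi\'e de B.~Maurey.
\emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Exp.~V,
\'Ecole Polytechnique, Palaiseau.

\bibitem{RT}
P.~Raghavan and C.~D.~Thompson.
Randomized rounding: a technique for provably good algorithms and
algorithmic proofs.
\emph{Combinatorica} \textbf{7} (1987), 365--374.

\bibitem{T}
T.~Tao.
A quantitative ergodic theory proof of Szemer\'edi's theorem.
\emph{Electron. J. Combin.} \textbf{13} (2006), Research Paper 99.

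\bibitem{TZ}
T.~Tao and T.~Ziegler.
Concatenation theorems for anti-Gowers-uniform functions and Host-Kra
characteristic factors.
\emph{Discrete Anal.} (2016), Paper No.~13.

\end{thebibliography}

\end{document}
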